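\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}
\setdefaultenum{\normalfont (a)}{i.}{A.}{1.}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{setup}[subsubsection]{}
\theoremstyle{plain}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\TQ}{\mathcal{T}Q}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Difforb}{\operatorname{Diff}_{\mathrm{Orb}}(Q,\uU)}
\newcommand{\Osc}{\mathfrak{X}_{\mathrm{Orb}}(Q)_c}
\newcommand{\expo}{\exp_{\mathrm{Orb}}}
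\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\evol}{evol}

\title{A Short Construction of the Lie Group of Orbifold Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmeding proved that the diffeomorphisms of a paracompact reduced orbifold form a Lie group modeled on the compactly supported orbisections. We give a short proof of this theorem. Products, inverses, changes of metric and flows are all read off from one equation, which is solved in each chart by the contraction principle. The local solutions fit together because the identity matrix is isolated in a finite orthogonal group. The argument also yields the Lie algebra, and it gives $C^0$-regularity with no countability assumption.
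\end{abstract}

\tableofcontents

\section*{Introduction and Statement of Results}
\addcontentsline{toc}{section}{Introduction and Statement of Results}

The diffeomorphisms of a paracompact manifold form an infinite dimensional Lie group. A chart at the identity is obtained by composing small compactly supported vector fields with a Riemannian exponential map (see \cite{michor,milnor,gl-diff}). On an orbifold this recipe meets an obstacle. Computations take place in orbifold charts, where a diffeomorphism determines its lifts only up to a finite group, and vector fields computed in different charts must be shown to agree.

Compact orbifolds were first considered by Borzellino and Brunsden \cite{bb1,bb2} (but see the criticism in \cite[Section 5.2]{sch}). The general case is due to Schmeding \cite{sch}. His is the only proof known to us; the recent work of Rot and Schmeding \cite{rs} builds on it, and Sugimoto's construction of orbifold mapping spaces \cite{sugimoto} assumes compactness. Our purpose is to give a simpler proof of Schmeding's theorem. In its statement, $\Osc$ is the space of compactly supported orbisections, that is, sections of the tangent orbibundle.

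\paragraph{Theorem A} \emph{Let $(Q,\uU)$ be a paracompact reduced orbifold. There is exactly one Lie group structure on $\Difforb$ with the following property. For some Riemannian orbifold metric $\rho$, with exponential map $\expo$, the map
\[
 E_\rho\colon \hH_\rho\to\Difforb,\qquad \sigma\mapsto\expo\circ\,\sigma
\]
is defined on an open zero-neighborhood $\hH_\rho\subseteq\Osc$ and is a $C^\infty$-diffeomorphism onto an open subset. This structure has the same property for every Riemannian orbifold metric. For compact $Q$ it is modeled on a Fr\'echet space.}

\medskip
The three companion theorems of \cite{sch} follow with little extra work.

\paragraph{Theorem B} \emph{The compactly supported diffeomorphisms form an open normal subgroup of $\Difforb$. For every compact $K\subseteq Q$, the diffeomorphisms fixing all points outside $K$ form a closed Lie subgroup, modeled on the orbisections which vanish outside $K$.}

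\paragraph{Theorem C} \emph{The map $T_0E_\rho$ identifies $\Osc$ with the Lie algebra of $\Difforb$. In each orbifold chart the bracket is minus the usual bracket of vector fields.}

\paragraph{Theorem D} \emph{For every paracompact reduced orbifold and every $k\in\NN_0\cup\{\infty\}$, the Lie group $\Difforb$ is $C^k$-regular.}

\medskip
Theorems B and D say slightly more than their originals. In \cite{sch} the set $K$ may have to be enlarged, and $C^0$-regularity is proved for second countable $Q$. For general $Q$, $C^1$-regularity was obtained by Gl\"ockner \cite[Section 13]{gl-reg}.

The proof in \cite{sch} constructs products and inverses separately, by explicit estimates on nested balls. It prepares covers on which changes of charts extend, and checks compatibility with these by separate computations for the product, the inverse, a change of metric and the flow. Covering theory shows that $E_\rho(\sigma)$ is bijective, and a study of the regular locus shows that $E_\rho$ is injective. We replace all of these steps by one existence and uniqueness statement (Proposition \ref{prop: div}) for the \emph{division equation}
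\[
 f\circ E_\rho(\zeta)=h ,
\]
where $f,h\colon Q\to Q$ are near the identity and $\zeta$ is unknown. In a chart, the equation is solved pointwise by a contraction. The key observation is that the solution is the only $C^1$-small one \emph{even as a germ, and even modulo the group of the chart}. As $C^1$-smallness can be measured intrinsically, the solutions in different charts must agree, and no change of charts ever has to be extended. Moreover, $f$ need not be known to be invertible. Solving twice with $h=\id_Q$ therefore proves that $E_\rho(\sigma)$ is bijective.

We use neither the results of \cite{sch} nor the theorem for manifolds. Besides textbook facts on orbifolds, the proof of Theorem A needs only the four general principles in Section \ref{sect: calc}. Several ideas are inherited, however. Building the group from a chart at the identity, patching by means of direct sums, and treating conjugation as a change of metric are taken from \cite{sch}, which follows Gl\"ockner \cite{gl-patched}. Combining an implicit function theorem with the exponential law is a known way to invert diffeomorphisms smoothly \cite[Section 43]{km}. Lemma \ref{lem: rigid} is a first order variant of \cite[Lemmas 2.10 and 2.11]{mm}, and the bracket is computed as in \cite{milnor}. For Theorem D we use integral seminorms, as Gl\"ockner does for manifolds \cite{gl-meas}, and the usual subdivision of the time interval (cf.\ \cite{dahmen}).

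Section \ref{sect: prelim} fixes the setting, Section \ref{sect: div} solves the division equation, and Section \ref{sect: lie} deduces the theorems. Appendix \ref{app: maps} checks that our definitions describe the same objects as those of \cite{sch}.

\section{Preliminaries and Notation}\label{sect: prelim}

We write $B_r$ for the open Euclidean ball of radius $r$ around $0\in\RR^n$, and $B:=B_1$. Jacobian matrices in the variable $x\in\RR^n$ are denoted by $D$, and matrices carry the operator norm. Vector fields on open subsets of $\RR^n$ are regarded as $\RR^n$-valued maps. The space $\fX(U)$ of vector fields on a manifold $U$ has the compact-open $C^\infty$-topology. The \emph{tube lemma} is the fact that a neighborhood of a product of compact sets contains a product of neighborhoods.

\subsection{Differential calculus in infinite dimensional spaces}\label{sect: calc}

Locally convex spaces are real and Hausdorff. A map is smooth if it is continuous and all its iterated directional derivatives exist and are jointly continuous. Lie groups are understood as in \cite{neeb}. A map into a closed vector subspace is smooth if it is smooth into the ambient space, since its derivatives are limits of difference quotients.

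\begin{setup}[Exponential law; {\cite[Propositions 11.1 and 12.2]{gl-fields}}]\label{explaw}
Let $N$ be open in a locally convex space and let $W\subseteq\RR^n$ be open. A map $z\colon N\to\fX(W)$ is smooth if and only if $(p,x)\mapsto z(p)(x)$ is smooth on $N\times W$. In particular, evaluation $\fX(W)\times W\to\RR^n$ is smooth.
\end{setup}

\begin{setup}[Contractions with parameters]\label{fix}
Let $N$ be open in a locally convex space, and let $Y_r$ be the closed ball of radius $r$ in a Banach space $Y$. Let $T$ be a smooth $Y$-valued map on a neighborhood of $N\times Y_r$ such that $\norm{T(p,0)}<r/2$ and $\norm{\partial_yT(p,y)}\le 1/2$ on $N\times Y_r$. Then $T(p,\cdot)$ has exactly one fixed point in $Y_r$, and this point depends smoothly on $p$. This is Banach's fixed point theorem combined with the implicit function theorem \cite[Theorem 2.3]{gl-ift}.
\end{setup}

\begin{setup}[Direct sums; {\cite[Proposition 7.1]{gl-sums}}]\label{sums}
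The topology of a locally convex direct sum $\bigoplus_i P_i$ is given by the seminorms $\sum_i s_i$, where $s_i$ is a continuous seminorm on $P_i$. Let $z_i\colon N_i\to R_i$ be smooth maps from open zero-neighborhoods $N_i\subseteq P_i$ to locally convex spaces, with $z_i(0)=0$. Then $\bigoplus_iN_i:=\prod_iN_i\cap\bigoplus_iP_i$ is open and $\bigoplus_i z_i\colon\bigoplus_iN_i\to\bigoplus_iR_i$ is smooth. The index set may be uncountable.

We recall the reason. Given $p_i\in N_i$ and a continuous seminorm $q_i$ on $R_i$, the mean value theorem provides $s_i$ such that $s_i(y)<1$ implies $p_i+y\in N_i$ and $q_i(z_i(p_i+y)-z_i(p_i))\le s_i(y)$. Summation gives openness and continuity. The differential is $\bigoplus_i dz_i$, which has the same form, so one can iterate.
\end{setup}

\begin{setup}[Lie groups from local data; {\cite[Theorem II.2.1]{neeb}}]\label{local}
Let $\gG$ be a group, and let $S=S^{-1}\subseteq\gG$ contain $\one$ and carry a smooth manifold structure. Suppose that inversion is smooth on $S$, and that multiplication near $(\one,\one)$ and every conjugation near $\one$ are smooth maps into $S$. Then $\gG$ has a Lie group structure in which some open neighborhood of $\one$ in $S$ is an open submanifold.
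\end{setup}

\subsection{Orbifolds and their diffeomorphisms}

References for this subsection are \cite[Section 2.4]{mm} and \cite[Chapter 1]{alr}. Let $Q$ be a paracompact Hausdorff space. A \emph{chart} $(U,G,\pi)$ consists of a connected paracompact $n$-manifold $U$, a finite group $G$ of diffeomorphisms of $U$, and a map $\pi\colon U\to Q$ inducing a homeomorphism from $U/G$ onto an open set. A \emph{change of charts} from $(U,G,\pi)$ to $(U',G',\pi')$ is a diffeomorphism $\lambda$ between open subsets of $U$ and $U'$ with $\pi'\lambda=\pi$. Two charts are \emph{compatible} if, whenever $\pi(x)=\pi'(x')$, some change of charts takes $x$ to $x'$. A \emph{reduced orbifold} $(Q,\uU)$ is given by an atlas of compatible charts covering $Q$. From now on $(Q,\uU)$ is fixed, and all charts are compatible with it.

A \emph{diffeomorphism} is a homeomorphism $f$ of $Q$ which, around each point, lifts to a local diffeomorphism between charts. Equivalently, $(U,G,f\pi)$ is a chart whenever $(U,G,\pi)$ is one. These maps form the group $\gG:=\Difforb$.

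\begin{setup}[A linear atlas]\label{atlas}
Call an atlas \emph{admissible} if the images of its charts are relatively compact and form a locally finite family. We fix an admissible atlas
\[
 (\RR^n,G_i,\pi_i)_{i\in I}\qquad\text{with}\qquad G_i\subseteq \mathrm{O}(n),\qquad Q=\bigcup_{i\in I}\pi_i(B).
\]
To find one, recall that finite group actions are locally linear. So each point of $Q$ is the center $\pi(0)$ of charts $(\RR^n,G,\pi)$ with $G\subseteq\mathrm O(n)$ and arbitrarily small image. Choose a locally finite cover of $Q$ by relatively compact open sets $O_a$, and compact sets $C_a\subseteq O_a$ which still cover $Q$. Then cover each $C_a$ by finitely many sets $\pi(B)$ with $\pi(\RR^n)\subseteq O_a$. Note that the restricted charts $(B,G_i,\pi_i)$ form a second admissible atlas.
\end{setup}

\subsection{Spaces of orbisections}

An \emph{orbisection} $\sigma$ is a family of vector fields $\sigma_U$ on the charts of an atlas which are related by all changes of charts. Pulling back along changes of charts extends the family uniquely to any other chart. We call the $\sigma_U$ the \emph{lifts} of $\sigma$, and write $\sigma_i$ for the lift to the $i$-th chart of \ref{atlas}. Let $\fg:=\Osc$ be the space of orbisections which vanish outside a compact subset of $Q$.

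For an admissible atlas with domains $U_a$, the map $\sigma\mapsto(\sigma_{U_a})_a$ identifies $\fg$ with a subspace of $\bigoplus_a\fX(U_a)$. This subspace is closed, being defined by pointwise linear conditions. We give $\fg$ the induced topology. If $Q$ is compact, the sum is finite and $\fg$ is a Fr\'echet space.

\begin{lem}\label{lem: top}
All admissible atlases give the same topology on $\fg$.
\end{lem}

\begin{proof}
Let $V_b$ be the domains of a second admissible atlas, and let $q_b$ be a continuous seminorm on $\fX(V_b)$. It involves only finitely many derivatives on a compact set, and this set is covered by finitely many compact subsets of domains of changes of charts into the $U_a$. Hence $q_b(\sigma_{V_b})\le\sum_a s_{ab}(\sigma_{U_a})$, with continuous seminorms $s_{ab}$ which are zero unless the images of $U_a$ and $V_b$ meet. For each $a$ the sum $s_a:=\sum_bs_{ab}$ is finite, and $\sum_bq_b(\sigma_{V_b})\le\sum_as_a(\sigma_{U_a})$. Now exchange the two atlases.
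\end{proof}

\subsection{The Riemannian orbifold exponential map}

A \emph{Riemannian orbifold metric} $\rho$ is a family of Riemannian metrics on the charts for which all changes of charts are isometries. Such metrics exist \cite[Proposition 2.20]{mm}. Let $\exp_U$ be the exponential map of the chart $U$. The \emph{tangent orbifold} $\TQ$ is obtained from the bundles $TU$ by identifying $v$ with $T\lambda(v)$ for all changes of charts $\lambda$. It is an orbifold with charts $TU$, and in particular Hausdorff \cite[Proposition 1.21]{alr}.

\begin{lem}\label{lem: curves}
Let $\lambda$ be a change of charts from $(U,G,\pi)$ to $(U',G',\pi')$. Then $\pi(\exp_U v)=\pi'(\exp_{U'}T\lambda(v))$ whenever both sides are defined.
\end{lem}

\begin{proof}
Consider the set of times $t\in[0,1]$ at which the velocities of the two geodesics have the same image in $\TQ$. It contains $0$ and is closed. It is also open, because a local isometry which matches the velocities at one time matches the geodesics at nearby times.
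\end{proof}

Thus $\expo[v]:=\pi(\exp_Uv)$ is well defined near the zero section of $\TQ$, which is the only place where we need it. For an orbisection $\sigma$ with values in this domain, put $E_\rho(\sigma):=\expo\circ\,\sigma\colon Q\to Q$. We write $E$ if the metric is clear. In a chart of \ref{atlas} we write $\exp(x,v)$ for the exponential map, so that $\exp(x,0)=x$ and $\partial_v\exp(x,0)=\one$. For a local vector field $\xi$ in such a chart, put
\[
 F_\xi(x):=\exp(x,\xi(x)).
\]
Then $E(\sigma)\circ\pi_i=\pi_i\circ F_{\sigma_i}$ wherever the right hand side is defined.

Let $f\in\gG$. Define $f_*\sigma$ and $f_*\rho$ by giving them on the chart $(U,G,f\pi)$ the lifts which $\sigma$ and $\rho$ have on $(U,G,\pi)$. This relabeling takes admissible atlases to admissible atlases, so $f_*$ is a topological automorphism of $\fg$ by Lemma \ref{lem: top}. Directly from the definitions,
\begin{equation}\label{eq: conj}
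 f\circ E_\rho(\sigma)\circ f^{-1}=E_{f_*\rho}(f_*\sigma).
\end{equation}

\section{The Division Equation}\label{sect: div}

\subsection{Rigidity of lifts}

The next lemma controls the ambiguity caused by the finite groups.

\begin{lem}\label{lem: rigid}
Let $G\subseteq\mathrm O(n)$ be a finite group, and choose $0<\kappa<1$ such that $\norm{g-\one}\ge2\kappa$ for all $g\in G\setminus\{\one\}$. Let $a,b$ be smooth $\RR^n$-valued maps near $x\in\RR^n$ with $a(y)\in G\,b(y)$ for all $y$ near $x$. If $\norm{Da(x)-\one}<\kappa$ and $\norm{Db(x)-\one}<\kappa$, then $a(x)=b(x)$.
\end{lem}

\begin{proof}
The points with nontrivial isotropy lie in finitely many proper subspaces, and $b$ is a local diffeomorphism at $x$. So $x$ is a limit of points $y$ for which $b(y)$ has trivial isotropy. Near such a point, continuity forces $a=gb$ for a single $g\in G$. As $G$ is finite, we obtain in the limit some $g\in G$ with $a(x)=g\,b(x)$ and $Da(x)=g\,Db(x)$. Now
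\[
 \norm{g-\one}\le\norm{g(\one-Db(x))}+\norm{Da(x)-\one}<2\kappa ,
\]
whence $g=\one$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

We consider maps of $Q$ whose lifts depend smoothly on a parameter, chart by chart.

\begin{defn}\label{defn: family}
Let $P\to\bigoplus_{i\in I}P_i$, $p\mapsto(p_i)_i$, be a continuous linear map of locally convex spaces, and let $N_i\subseteq P_i$ be open zero-neighborhoods. A \emph{patched family} over these data consists of smooth maps $\varphi_i\colon N_i\times B_2\to\RR^n$ with $\varphi_i(0,x)=x$, called its \emph{lifts}, and of maps $f_p\colon Q\to Q$, given whenever $p_i\in N_i$ for all $i$, such that
\[
 f_p(\pi_i(x))=\pi_i(\varphi_i(p_i,x))\qquad(i\in I,\ x\in B_2).
\]
\end{defn}

\begin{ex}\label{ex: family}
The constant family $f_p=\id_Q$ is patched over any data. For each metric $\rho$, the maps $E_\rho(\sigma)$ form a patched family with $P=\fg$, $P_i=\fX(\RR^n)$ and $\varphi_i(\xi,x)=F_\xi(x)$. Here $N_i$ is the open set of all $\xi$ for which $F_\xi$ is defined on $\overline{B}_2$, and $\varphi_i$ is smooth by \ref{explaw}.
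\end{ex}

\begin{prop}\label{prop: div}
Fix a metric $\rho$. Let $(f_p)$ and $(h_p)$ be patched families over the same data, with lifts $\varphi_i$ and $\psi_i$. There are open zero-neighborhoods $N\subseteq P$ and $M\subseteq\fg$, and a smooth map $z\colon N\to M$ with $z(0)=0$, such that the following holds for all $p\in N$ and $\zeta\in M$.
\begin{compactenum}
 \item $E(\zeta)$ is defined, and each $F_{\zeta_i}$ is a local diffeomorphism on $B$.
 \item $\varphi_i(p_i,F_{z(p)_i}(x))=\psi_i(p_i,x)$ for $i\in I$ and $x\in B$. In particular, $f_p\circ E(z(p))=h_p$.
 \item If $f_p\circ E(\zeta)=h_p$ on an open set $O\subseteq Q$, then $\zeta=z(p)$ over $O$.
\end{compactenum}
\end{prop}

\begin{proof}
Define the \emph{size} of a local vector field $\xi$ at $x$ by
\[
 |\xi|_1(x):=|\xi(x)|_\rho+\norm{\nabla\xi(x)}_\rho ,
\]
where $\nabla$ is the Levi-Civita connection. Changes of charts preserve sizes. For each $i$, the size is comparable to $|\xi(x)|+\norm{D\xi(x)}$, uniformly for $x\in\overline B$.

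\step{Step 1: Existence in a chart.} Fix $i$. The map
\[
 T(u,x,v):=v-\varphi_i(u,\exp(x,v))+\psi_i(u,x)
\]
is smooth on an open subset of $N_i\times B_2\times\RR^n$. This subset contains the compact set $\{0\}\times\overline B\times\{0\}$, on which $T$ and $\partial_vT$ vanish. By the tube lemma we can shrink $N_i$ and find $r_i>0$ and an open set $W_i\supseteq\overline B$ such that $T$ is defined and $\norm{\partial_vT}\le1/2$ on $N_i\times W_i\times\overline B_{r_i}$. Shrinking $N_i$ and $W_i$ again, we also have $|T(u,x,0)|<r_i/2$. By \ref{fix}, for $(u,x)\in N_i\times W_i$ the equation
\begin{equation}\label{eq: local}
 \varphi_i(u,\exp(x,v))=\psi_i(u,x),\qquad |v|\le r_i,
\end{equation}
has exactly one solution $v=z_i(u)(x)$, and it is smooth in $(u,x)$. By \ref{explaw}, the map $z_i\colon N_i\to\fX(W_i)$ is smooth. Clearly $z_i(0)=0$.

\step{Step 2: Uniqueness modulo $G_i$.} Let $\kappa_i$ be the constant of Lemma \ref{lem: rigid} for $G_i$. For $u\in N_i$ and a vector field $\xi$ near $x\in\overline B$, consider
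\[
 a:=\varphi_i(u,F_\xi(\cdot)),\qquad b:=\psi_i(u,\cdot).
\]
The matrices $Da(x)$ and $Db(x)$ are continuous functions of $(u,x,\xi(x),D\xi(x))$. They equal $\one$ when $u$, $\xi(x)$ and $D\xi(x)$ vanish. By the tube lemma we can shrink $N_i$ and find $\delta_i>0$ such that, for $u\in N_i$ and $x\in\overline B$,
\begin{equation}\label{eq: small}
 |\xi|_1(x)<\delta_i\quad\Longrightarrow\quad |\xi(x)|<r_i,\quad\norm{Da(x)-\one}<\kappa_i,\quad\norm{Db(x)-\one}<\kappa_i .
\end{equation}
If moreover $\pi_ia=\pi_ib$ near $x$, then Lemma \ref{lem: rigid} gives $a(x)=b(x)$, so $\xi(x)$ solves \eqref{eq: local}. Thus
\begin{equation}\label{eq: unique}
 |\xi|_1(x)<\delta_i\ \text{ and }\ \pi_i\varphi_i(u,F_\xi(\cdot))=\pi_i\psi_i(u,\cdot)\text{ near }x
 \quad\Longrightarrow\quad \xi(x)=z_i(u)(x).
\end{equation}

\step{Step 3: Gluing.} Each $\pi_j(B)$ meets only finitely many of the sets $\pi_i(B)$. Let $\varepsilon_j$ be the least of the corresponding numbers $\delta_i$. As $z_j$ is continuous and $z_j(0)=0$, we can shrink $N_j$ a last time so that $|z_j(u)|_1<\varepsilon_j$ on $\overline B$ for all $u\in N_j$. The sets
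\[
 N:=\{p\in P\mid p_i\in N_i\text{ for all }i\},\qquad
 M:=\{\zeta\in\fg\mid |\zeta_i|_1<\delta_i\text{ on }\overline B\text{ for all }i\}
\]
are open by \ref{sums}.

Let $p\in N$, let $\lambda$ be a change of charts from $(B,G_i,\pi_i)$ to $(B,G_j,\pi_j)$, where $i=j$ is allowed, and put $\xi:=\lambda^*(z_j(p_j))$. Then $|\xi|_1<\varepsilon_j\le\delta_i$. For $x\in\dom\lambda$, Lemma \ref{lem: curves} and equation \eqref{eq: local} in the $j$-th chart give
\begin{align*}
 \pi_i\varphi_i(p_i,F_\xi(x))&=f_p\bigl(\pi_iF_\xi(x)\bigr)=f_p\bigl(\pi_jF_{z_j(p_j)}(\lambda x)\bigr)\\
 &=h_p(\pi_j\lambda x)=h_p(\pi_ix)=\pi_i\psi_i(p_i,x).
\end{align*}
By \eqref{eq: unique}, $\xi=z_i(p_i)$ on $\dom\lambda$. So the fields $z_i(p_i)|_B$ are the lifts of an orbisection $z(p)$. All but finitely many of them vanish, and $\varepsilon_i\le\delta_i$, so $z(p)\in M$. The map $z$ is smooth by \ref{sums}, since the atlas $(B,G_i,\pi_i)_{i\in I}$ embeds $\fg$ as a closed subspace of $\bigoplus_i\fX(B)$ (Lemma \ref{lem: top}).

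Finally, (a) follows from \eqref{eq: small} with $u=0$, (b) is \eqref{eq: local}, and (c) is \eqref{eq: unique} with $\xi=\zeta_i$ and $x\in B\cap\pi_i^{-1}(O)$.
\end{proof}

\section{Lie Group Structure on the Orbifold Diffeomorphism Group}\label{sect: lie}

\subsection{Lie group structure on \texorpdfstring{$\Difforb$}{Diff(Q)}}

\begin{proof}[Proof of Theorem A]
Fix a metric $\rho$.

\step{Step 1: The chart.} Apply Proposition \ref{prop: div} with $P=\fg\times\fg$ and $P_i=\fX(\RR^n)\times\fX(\RR^n)$ to the families $f_{(\sigma,\tau)}=E(\sigma)$ and $h_{(\sigma,\tau)}=E(\tau)$. Choose an open zero-neighborhood $A\subseteq M$ with $A\times A\subseteq N$. Then
\begin{equation}\label{eq: div}
 E(\sigma)\circ E(z(\sigma,\tau))=E(\tau)\qquad(\sigma,\tau\in A).
\end{equation}
If $E(\sigma)=E(\tau)$ on an open set $O$, then by part (c) both $\sigma$ and $\tau$ agree with $z(0,\tau)$ over $O$. Hence, for $\sigma,\tau\in A$,
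\begin{equation}\label{eq: inj}
 E(\sigma)=E(\tau)\text{ on }O\quad\Longleftrightarrow\quad\sigma=\tau\text{ over }O .
\end{equation}
In particular, $E$ is injective on $A$.

\step{Step 2: Inverses and products.} Put $\sigma^*:=z(\sigma,0)$, and let $\hH$ be the open zero-neighborhood $\{\sigma\in A\mid\sigma^*\in A\}$. For $\sigma\in\hH$, two applications of \eqref{eq: div} give
\[
 E(\sigma)\circ E(\sigma^*)=\id_Q=E(\sigma^*)\circ E(\sigma^{**}).
\]
So $E(\sigma^*)$ is bijective, with inverse $E(\sigma)$. By part (a), both maps are continuous and lift to local diffeomorphisms. Hence they belong to $\gG$. Part (c) applied to $E(\sigma^*)\circ E(\sigma)=\id_Q$ gives $\sigma^{**}=\sigma$, whence $\sigma^*\in\hH$.

Thus $S:=E(\hH)$ is a symmetric subset of $\gG$. Give it the manifold structure of $\hH$. In this chart, inversion is the smooth map $\sigma\mapsto\sigma^*$. By \eqref{eq: div}, the smooth map $\sigma\diamond\tau:=z(\sigma^*,\tau)$ satisfies $E(\sigma\diamond\tau)=E(\sigma)\circ E(\tau)$. It takes a neighborhood of $(0,0)$ into $\hH$, so multiplication is smooth near the identity.

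\step{Step 3: Change of metric and conjugation.} Let $\rho'$ be another metric. Proposition \ref{prop: div}, applied to $f_\sigma=\id_Q$ and $h_\sigma=E_{\rho'}(\sigma)$, gives a smooth map $\theta_{\rho'}$ from a zero-neighborhood of $\fg$ to $\hH$ with
\begin{equation}\label{eq: metric}
 E_{\rho'}=E_\rho\circ\theta_{\rho'},\qquad\theta_{\rho'}(0)=0.
\end{equation}
By \eqref{eq: conj}, conjugation with $f\in\gG$ is given near $0$ by the smooth map $\theta_{f_*\rho}\circ f_*$. Now \ref{local} yields a Lie group structure $\gG_\rho$ on $\gG$ for which $E_\rho$ maps some open zero-neighborhood $\hH_\rho\subseteq\hH$ diffeomorphically onto an open set.

\step{Step 4: Uniqueness.} A homomorphism of Lie groups is smooth as soon as it is smooth near the identity. Hence any Lie group structure with the property of Theorem A for $\rho$ equals $\gG_\rho$. For the same reason, \eqref{eq: metric} shows that the identity map $\gG_{\rho'}\to\gG_\rho$ is smooth. By symmetry, $\gG_{\rho'}=\gG_\rho$. We have already noted that $\fg$ is a Fr\'echet space for compact $Q$.
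\end{proof}

\begin{proof}[Proof of Theorem B]
The compactly supported diffeomorphisms form a normal subgroup, which is open since it contains $E(\hH_\rho)$. Let $\gG_K$ be the group of diffeomorphisms fixing $Q\setminus K$ pointwise, and let $\fg_K\subseteq\fg$ be the closed subspace of orbisections vanishing there. Taking $O=Q\setminus K$ and $\tau=0$ in \eqref{eq: inj}, we get
\[
 \gG_K\cap E(\hH_\rho)=E(\fg_K\cap\hH_\rho).
\]
So $\gG_K$ is a Lie subgroup modeled on $\fg_K$. Being a locally closed subgroup, it is closed.
\end{proof}

\subsection{The Lie algebra of \texorpdfstring{$\Difforb$}{Diff(Q)}}

We identify $T_\one\gG$ with $\fg$ by $T_0E$. The Lie bracket is then $b(\sigma,\tau)-b(\tau,\sigma)$, where $b(\sigma,\tau):=\partial_s\partial_t|_{s=t=0}\,(s\sigma\diamond t\tau)$; see \cite[Section 5]{milnor} or \cite[Section II.1]{neeb}.

\begin{proof}[Proof of Theorem C]
We work on $B$ in the $i$-th chart and omit the index. For small $\sigma,\tau$, Proposition \ref{prop: div}\,(c) gives $z(\sigma,\sigma\diamond\tau)=\tau$, and then part (b) gives $F_{\sigma\diamond\tau}=F_\sigma\circ F_\tau$. Replace $\sigma,\tau$ by $s\sigma,t\tau$ and apply $\partial_s\partial_t$ at $s=t=0$. Since $\sigma\diamond0=\sigma=0\diamond\sigma$, the result is
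\[
 b(\sigma,\tau)(x)+\partial_v^2\exp(x,0)\bigl(\sigma(x),\tau(x)\bigr)=D\sigma(x)\,\tau(x).
\]
The second summand is symmetric in $\sigma$ and $\tau$. Hence the bracket has the lift $D\sigma\cdot\tau-D\tau\cdot\sigma$, which is minus the usual bracket. Changes of charts preserve brackets of vector fields, so this holds in every chart.
\end{proof}

\subsection{Regularity properties of \texorpdfstring{$\Difforb$}{Diff(Q)}}

The group $\gG$ is \emph{$C^k$-regular} if for each $\gamma\in C^k([0,1],\fg)$ there is a $C^{k+1}$-curve $\eta$ in $\gG$ with $\eta(0)=\one$ and $\eta'(t)=\gamma(t).\eta(t)$, and if $\evol\colon\gamma\mapsto\eta(1)$ is smooth. The dot denotes right translation. Since $C^0$-regularity implies $C^k$-regularity for all $k$ (see \cite{gl-reg}), we only consider $P:=C([0,1],\fg)$, with the topology of uniform convergence.

\begin{lem}\label{lem: flow}
There is a patched family $(h_\gamma)$ with parameter space $P$ whose lifts $\psi_i(\gamma_i,\cdot)$ are the time-one flows of the time dependent vector fields $\gamma_i(t):=\gamma(t)_i$. These lifts map $B$ into $B_2$.
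\end{lem}

\begin{proof}
Let $P_i$ be the space $C([0,1],\fX(\RR^n))$ with the seminorms $u\mapsto\int_0^1q(u(t))\,dt$, where $q$ runs through the continuous seminorms on $\fX(\RR^n)$. A compact subset of a direct sum lies in a finite partial sum, so $\gamma\mapsto(\gamma_i)_i$ maps $P$ into $\bigoplus_iP_i$. This map is continuous, whatever the cardinality of $I$, because
\[
 \sum_i\int_0^1q_i(\gamma_i(t))\,dt\le\sup_{t}\sum_iq_i(\gamma_i(t)).
\]
Let $Y:=C([0,1],\RR^n)$ and consider the Picard operator
\[
 T\colon P_i\times\RR^n\times Y\to Y,\qquad T(u,x,c)(t):=\int_0^tu(s)\bigl(x+c(s)\bigr)\,ds .
\]
It is linear in $u$. Its $k$-th derivative with respect to $x+c\in Y$, in the directions $w_1,\dots,w_k$, is
\[
 t\mapsto\int_0^tD^k(u(s))\bigl(x+c(s)\bigr)\bigl(w_1(s),\dots,w_k(s)\bigr)\,ds .
\]
This expression is jointly continuous in all variables: locally, its dependence on $u$ is controlled by the integral of a $C^k$-norm on a large ball, and its dependence on $x+c$ by the integral of the $C^{k+1}$-norm of $u$. So $T$ is smooth.

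Let $N_i$ consist of all $u$ with $\int_0^1\sup_{\overline B_3}\bigl(|u(t)|+\norm{D(u(t))}\bigr)\,dt<1/2$. For $(u,x)\in N_i\times B_2$, we can apply \ref{fix} with $r=1$. It gives a fixed point $c$, with $\norm c<1/2$, which depends smoothly on $(u,x)$. Then $x+c$ is the integral curve of $u$ starting at $x$, and we set $\psi_i(u,x):=x+c(1)$.

It remains to see that these lifts define a map of $Q$. Take integral curves of $\gamma_i$ and $\gamma_j$ whose images in $Q$ agree at time $0$. The set of times at which the images agree is closed. It is open, since changes of charts take integral curves of $\gamma_i$ to integral curves of $\gamma_j$. So the images agree at time $1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Apply Proposition \ref{prop: div} to $f_\gamma=\id_Q$ and the family of Lemma \ref{lem: flow}. We obtain a smooth map $e\colon N\to\hH_\rho$ with $e(0)=0$ and $E(e(\gamma))=h_\gamma$. Here we may take $N=\{\gamma\mid\sup_tq(\gamma(t))<1\}$ for some continuous seminorm $q$ on $\fg$. If $\sigma\in\fg$ is regarded as a constant curve, then by part (b) the map $F_{e(s\sigma)_i}$ is the time-$s$ flow of $\sigma_i$ on $B$, for small $s$. Differentiation at $s=0$ gives
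\begin{equation}\label{eq: de}
 de(0,\sigma)=\sigma .
\end{equation}

The open sets $mN$, $m\in\NN$, cover $P$. Let $\gamma\in mN$. For $s,t\in[0,1]$ put $\gamma_{s,t}(r):=\gamma(t+r(s-t))$. If $|s-t|\le1/m$, then $(s-t)\gamma_{s,t}\in N$, and we can define
\[
 \Phi(s,t):=E\bigl(e((s-t)\gamma_{s,t})\bigr)\in\gG .
\]
On $B_2$ this map lifts to the flow of $\gamma_i$ from time $t$ to time $s$, which takes $B$ into $B_2$. Hence $\Phi(s',s)\Phi(s,t)=\Phi(s',t)$ whenever $s',s,t$ lie in an interval of length $1/m$. Define $\eta(0):=\one$ and, successively for $j=0,\dots,m-1$,
\[
 \eta(t):=\Phi\bigl(t,\tfrac jm\bigr)\,\eta\bigl(\tfrac jm\bigr)\qquad\text{for }t\in\bigl[\tfrac jm,\tfrac{j+1}m\bigr].
\]
For each $t$ we then have $\eta(s)=\Phi(s,t)\eta(t)$ for all $s$ near $t$. As $s\to t$, the curve $\gamma_{s,t}$ tends to the constant curve $\gamma(t)$. So \eqref{eq: de} yields
\[
 \frac{e((s-t)\gamma_{s,t})}{s-t}=\int_0^1de\bigl(r(s-t)\gamma_{s,t},\,\gamma_{s,t}\bigr)\,dr\longrightarrow\gamma(t).
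\]
Thus $\eta$ is differentiable with $\eta'(t)=\gamma(t).\eta(t)$, and this formula shows that $\eta$ is $C^1$. Finally,
\[
 \evol(\gamma)=\Phi\bigl(1,\tfrac{m-1}m\bigr)\cdots\Phi\bigl(\tfrac1m,0\bigr)
\]
is smooth in $\gamma\in mN$, because each map $\gamma\mapsto\gamma_{s,t}$ is continuous and linear.
\end{proof}

\appendix
\section{Maps of Orbifolds}\label{app: maps}

The theorems of \cite{sch} are phrased in Pohl's category of reduced orbifolds \cite{pohl}. We check that they concern the objects used above; the preceding proofs do not depend on this appendix.

A morphism in that category is represented by a continuous map, by lifts $f_a$ on the charts of an atlas, and by a rule $\nu$ which respects composition and assigns to each germ $\lambda$ of a change of charts a germ $\nu(\lambda)$ of a change of charts of the target, with $f_b\lambda=\nu(\lambda)f_a$. Representatives are identified if they induce the same data after refinement. Pohl shows that every local lift of $\id_Q$ is a local diffeomorphism, and that all representatives with underlying map $\id_Q$ define the identity morphism.

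\paragraph{Diffeomorphisms.} The lifts of an isomorphism, composed with those of its inverse, are lifts of $\id_Q$. So they are local diffeomorphisms, and the underlying map belongs to $\gG$. Conversely, let $f\in\gG$ have locally invertible lifts $f_a$. The formula $\nu(\lambda)=f_b\lambda f_a^{-1}$ for germs is the one and only way to complete them to a representative. The same applies to $f^{-1}$. Both composites have underlying map $\id_Q$, so we get an isomorphism. If two isomorphisms have the same underlying map, the composite of one with the inverse of the other is again the identity. Hence $\gG$ is the automorphism group of $(Q,\uU)$.

\paragraph{Orbisections.} A compatible family of vector fields defines a section of $\TQ\to Q$, with $\nu(\lambda)=T\lambda$. Conversely, a section has lifts $s_a\colon V_a\to TU_a$ after refinement. The base component $\mu_a\colon V_a\to U_a$ lifts $\id_Q$, so it is an embedding of charts if $V_a$ is small. Replacing $s_a$ by $(T\mu_a)^{-1}s_a$, we may assume that the $s_a$ are vector fields. In the identity $s_b\lambda=\nu(\lambda)s_a$, the germ $\nu(\lambda)$ has the form $T\lambda'$ for a change of charts $\lambda'$ of $Q$, and projection to the base gives $\lambda'=\lambda$. So the family is compatible. It is determined by the underlying map at the points with trivial isotropy, and hence everywhere by continuity.

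\paragraph{The chart.} Near the zero section, the morphism $[\expo]$ of \cite{sch} has the lifts $\exp_U$ by construction. For $\sigma\in\hH_\rho$, its composite with $\sigma$ therefore has underlying map $E_\rho(\sigma)$ and the locally invertible lifts $F_{\sigma_i}$. So it is the automorphism corresponding to $E_\rho(\sigma)$.

\end{document}
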